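# All Galilean Limits of Poincaré Supersymmetry and Their Superfield Wave Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every contraction of a Poincaré superalgebra with scalar central charges whose bosonic part is a centrally extended Galilei algebra. The dimension $D=d+1\ge3$, the number $N$ of supersymmetries and the change of basis are arbitrary. The massive limits that obey positivity come from finitely many universal superalgebras, each of which keeps the full number of relativistic central charges. For $D=2+1$ and $D=3+1$ there are exactly $2^{\lfloor N/2\rfloor+1}-1$ of them, and in the plane each admits an independent exotic charge. We also derive superfield equations of Lévy-Leblond type with nonzero central charges.

## 1. Introduction

Nonrelativistic quantum systems in $d$ space dimensions carry a centrally extended Galilei algebra. The generators $J_{ij}$ span $so(d)$, the boosts $K_i$ and momenta $P_i$ are vectors, and the Hamiltonian $H$ is a scalar. The other nonzero brackets are

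$$[K_i,H]=P_i,\qquad [K_i,P_j]=\delta_{ij}M,\qquad [K_i,K_j]=\epsilon_{ij}\Theta\quad(d=2\text{ only}).\tag{1}$$

We use real structure constants; for Hermitian generators every commutator acquires a factor $i$. The mass $M$ arises in the contraction $c\to\infty$ of the Poincaré algebra [1]. The exotic charge $\Theta$ makes the plane noncommutative [2], and it arises if the spin grows like $c^2$ [3].

Galilean superalgebras with $N=1,2$ go back to Puzalowski [4]. They were derived by contraction for $D=4$ [5], $D=3$ [6,7] and $D=10$ [8]. Lukierski, Próchnicka, Stichel and Zakrzewski [9] treated all even $N$ in $D=3$. They rescaled two halves of the supercharges by $c^{\pm1/2}$, kept all $N(N-1)/2$ central charges, and remarked that the split is not unique. Lukierski [10] carried the construction over to $D=4$ and conjectured that full supersymmetrization needs even $N$. The case $N=4$ and its superfields were studied in [11].

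These papers each choose a rescaling and compute its limit. The classifications known to us treat $D=4$ with $N\le2$ [12–14] or, for Carroll limits, minimal spinors with prescribed projectors [15]. They leave open which Galilean superalgebras have a relativistic origin.

This paper has three aims.

- **To find all limits.** For every $d\ge2$ and every $N$ we list the Galilean contractions, with or without mass, allowing any sequence of changes of basis (Sects. 2 and 3). They are governed by gradings of the supercharges of any length.
- **To count the limits that obey positivity.** For $M\neq0$ these reduce to finitely many universal superalgebras (Sect. 4). In $D=3$ and $D=4$, exactly $2^{\lfloor N/2\rfloor}-1$ of them have $H$ in the anticommutator of supercharges. The schemes of [9,10] give one of these for even $N$ and none for odd $N$.
- **To give the wave equations.** The planar $N=2$ superfield equation of [9] is extended to every $d$, to these new superalgebras, and to nonzero central charges (Sect. 5).

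Our use of a polar decomposition to extract a flag from a divergent sequence follows the work of Cooper, Danciger and Wienhard on limits of symmetric subgroups [16].

## 2. Galilean $D=(d+1)$ superalgebras as contraction limits

Let $V\ne0$ be a real Euclidean space with symmetric operators $\alpha_1,\dots,\alpha_d$ such that $\alpha_i\alpha_j+\alpha_j\alpha_i=2\delta_{ij}$. It is a sum of $N$ irreducible Clifford modules. Rotations act through $\Sigma_{ij}=\frac14[\alpha_i,\alpha_j]$, and "invariant" will always refer to this action.

For an invariant operator $X$, the operator $\bar X=\alpha_iX\alpha_i$ (no sum) is invariant and does not depend on $i$. Let $\mathcal S$ be the space of symmetric invariant operators, and let $\mathcal S^\pm$ be its subspaces with $\bar X=\pm X$.

The Poincaré superalgebra $\mathfrak p$ (see [17]) consists of the following parts.

i) The Poincaré algebra, with
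$$[N_i,P_0]=P_i,\qquad [N_i,P_j]=\delta_{ij}P_0,\qquad [N_i,N_j]=J_{ij}.\tag{2}$$

ii) Supercharges $Q(u)$, linear in $u\in V$, which commute with translations and obey
$$[N_i,Q(u)]=\tfrac12Q(\alpha_iu),\qquad [J_{ij},Q(u)]=Q(\Sigma_{ij}u),\tag{3}$$
$$\{Q,Q\}=P_0+\alpha_iP_i+\Gamma_AZ_A.\tag{4}$$
Here $\{Q,Q\}=X$ abbreviates $\{Q(u),Q(v)\}=(u,Xv)$, and the $\Gamma_A$ form a basis of $\mathcal S^-$.

iii) A centre $\mathfrak c\ne0$, spanned by the $n_Z=\dim\mathcal S^-$ charges $Z_A$ and by any number of additional generators. One has $n_Z=N(N-1)/2$ for $d=2$ and $n_Z=N(N-1)$ for $d=3$.

Internal symmetries are treated as automorphisms of $\mathfrak p$.

By a *grading* we mean an orthogonal decomposition into invariant subspaces
$$V=V_{-\ell}\oplus\dots\oplus V_\ell,\qquad \alpha_iV_k=V_{-k},\qquad V_k\ne0\ \text{ for }k\ne0.\tag{5}$$
Let $\Pi_k$ be the projectors, and write $\Pi_{\le0}$, $V_{<\ell}$ and so on for partial sums. Split $X\in\mathcal S$ as $X_<+X_\circ+X_>$, where the three terms collect the blocks $X_{kq}=\Pi_kX\Pi_q$ with $k+q$ negative, zero and positive. Then $\mathcal S=\mathcal T\oplus\mathcal W$, where
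$$\mathcal T=\{X:\ X_>=0,\ X_\circ\in\mathcal S^+\},\qquad \mathcal W=\{X:\ X_<=0,\ X_\circ\in\mathcal S^-\}.\tag{6}$$
The map $W\mapsto W-\overline{W_>}$ is a bijection from $\mathcal W$ onto $\mathcal S^-$, so $\dim\mathcal W=n_Z$.

Choose $s\in\{0,1\}$, with $s=0$ if $\ell=0$, and put $L=\ell+1-s$. Let $w$ be the general element of $\mathcal W$, with its $n_Z$ coefficients regarded as central generators. We take $Q(gu)$ as the new supercharges, where
$$g=\frac1{\sqrt c}\,\Pi_0+\frac1{\sqrt{2c}}\sum_{k>0}\big(\Pi_{-k}+c^{k/L}\Pi_k\big),\tag{7}$$
and substitute
$$\begin{gathered}P_0=cM+H/c,\qquad N_i=cK_i,\qquad J_{12}=J+c^2\Theta\quad(d=2),\\ \Gamma_AZ_A=cM(\Pi_{<0}-\Pi_{>0})+g^{-1}wg^{-1}-\overline{g^{-1}w_>g^{-1}}.\end{gathered}\tag{8}$$
The last expression lies in $\mathcal S^-$. With $M$ and $\Theta$ as additional generators of $\mathfrak c$, this is an invertible change of basis.

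Now multiply (4) by $g$ on both sides. Since $g\bar g^{-1}=\sum_kc^{k/L}\Pi_k$, the last term of (8) gives blocks of order $c^{(k+q)/L}$ with $k+q<0$, which disappear as $c\to\infty$. The limit consists of (1), the rotation law in (3), and
$$[K_i,Q(u)]=Q(\kappa_iu),\qquad \kappa_i=\tfrac s2\,\alpha_i\Pi_\ell,\tag{9}$$
$$\{Q,Q\}=\tfrac s2\,\Pi_\ell H+\tfrac s2\,\alpha_i(\Pi_\ell+\Pi_{-\ell})P_i+\Pi_{\le0}M+w.\tag{10}$$
We call this the *universal superalgebra* $\mathfrak u(V_\bullet,s)$. Apart from $M$ and $\Theta$ it has $n_Z$ central charges. For $s=1$ one of them only shifts $H$, as in [9].

In the plane, $V_k=\mathbb R^2\otimes\mathbb R^{n_{|k|}}$ and $N=n_0+2(n_1+\dots+n_\ell)$. The $\alpha_i$ act on $\mathbb R^2$ as real symmetric Pauli matrices $\sigma_i$, and
$$(w_{kq})^{ab}_{\alpha\beta}=\delta_{\alpha\beta}X^{ab}_{kq}+\epsilon_{\alpha\beta}Y^{ab}_{kq},\qquad X^{ab}_{kq}=X^{ba}_{qk},\qquad Y^{ab}_{kq}=-Y^{ba}_{qk}.$$
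These charges vanish for $k+q<0$ and are antisymmetric in $a,b$ for $k+q=0$. The group $O(n_0)\times U(n_1)\times\dots\times U(n_\ell)$ acts by automorphisms. The superalgebra of [9] is the case $\ell=s=1$, $n_0=0$, up to normalization.

The first new case with $s=1$ is $N=3$. With supercharges $R,\tilde S,S$ of degrees $1,0,-1$ it reads
$$\begin{gathered}\{R_\alpha,R_\beta\}=\delta_{\alpha\beta}(\tfrac12H+X_{11}),\qquad \{R_\alpha,S_\beta\}=\tfrac12(\sigma_iP_i)_{\alpha\beta},\\ \{R_\alpha,\tilde S_\beta\}=\delta_{\alpha\beta}X_{10}+\epsilon_{\alpha\beta}Y_{10},\qquad \{S_\alpha,\tilde S_\beta\}=0,\\ \{S_\alpha,S_\beta\}=\{\tilde S_\alpha,\tilde S_\beta\}=\delta_{\alpha\beta}M.\end{gathered}\tag{11}$$
For $N=4$ there is a grading with $\ell=2$. For $s=1$ its four doublets scale as $c^{1/2},1,c^{-1/2},c^{-1/2}$. Its six central charges are $X_{22},X_{21},Y_{21},X_{11},X_{2,-1},Y_{2,-1}$.

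The choice $\ell=s=1$ also exists for $d=3$ and every odd $N\ge3$. After the shift of $H$, the Hamiltonian, the momenta and the remaining central charges are all bilinear in supercharges. For these generators, therefore, the restriction to even $N$ conjectured in [10] does not hold.

## 3. The complete list of contraction limits

Let $\mathfrak g$ be a Lie superalgebra whose even part $\mathfrak g_0$ is spanned by $J_{ij},K_i,P_i,H$ and a central subspace $\mathfrak z$ of $\mathfrak g_0$, with the relations (1) and $M,\Theta\in\mathfrak z$. Nothing is assumed about the odd part. We call $\mathfrak g$ a *Galilean limit* of $\mathfrak p$ if there is a sequence of parity-preserving linear isomorphisms $\varphi:\mathfrak g\to\mathfrak p$ along which
$$[x,y]':=\varphi^{-1}[\varphi x,\varphi y]\ \to\ [x,y].$$
In particular $\dim\mathfrak z=\dim\mathfrak c$.

Given a grading, write $\mathcal T=\mathcal T_0\oplus\dots\oplus\mathcal T_\ell$. Here $\mathcal T_k$ consists of the elements whose only nonzero blocks are $(-k,q)$ and $(q,-k)$ with $|q|\le k$. For $T\in\mathcal T_k$ and $X\in\mathcal S$ put
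$$D_i(T)=\tfrac12(\alpha_i\Pi_{-k}T+T\Pi_{-k}\alpha_i),\qquad \hat X[u]=X[\Pi_{\le0}u]+X[\Pi_{\le0}\alpha_1u],$$
where $X[u]=(u,Xu)$.

**Theorem 1.** *Up to isomorphism, the Galilean limits of $\mathfrak p$ are exactly the following superalgebras. The elements $M$ and $\Theta$ of $\mathfrak z$ are arbitrary. The supercharges $Q(u)$, $u\in V$, commute with $H$, $P_i$ and $\mathfrak z$, rotate as in (3), obey (9) for some grading and some $s$, and satisfy*
$$\{Q,Q\}=2\kappa_1^TT_\ell\kappa_1\,H+\sum_{k\ge\nu}D_i(T_k)\,P_i+\sum_{k\le\nu}T_k\,e+w.\tag{12}$$
*Here $T_k\in\mathcal T_k$, $w\in\mathcal W\otimes\mathfrak z$, $0\ne e\in\mathfrak z$ and $\nu\in\{-\frac12,0,\frac12,\dots,\ell+\frac12\}$, subject to three conditions:*

*(a) If $M\ne0$, then $e=M$, and $\nu=\ell$ for $s=1$, $\nu=\ell+\frac12$ for $s=0$.*

*(b) If $M=0$ and $s=1$, then $\nu<\ell$.*

*(c) $\hat F\ge0$, where $F=\sum_{k\le\nu}T_k+\sum_{k>\nu}\Pi_{-k}T_k\Pi_{-k}$.*

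The relation (10) is the case $M\ne0$, $T_k=\Pi_{-k}$.

In the proof we may pass to subsequences and compose $\varphi$ with automorphisms of $\mathfrak p$. We may also replace $\varphi$ by $\varphi\chi$ if $\chi$ has an invertible limit. This changes $\mathfrak g$ by an isomorphism, and leaves it unchanged if $\chi\to1$. Besides inner automorphisms we use the dilatation $(Q,P_\mu,\mathfrak c)\mapsto(\tau Q,\tau^2P_\mu,\tau^2\mathfrak c)$ and, for even $d$, the reflection of the first axis, which acts on $V$ as $\alpha_2\cdots\alpha_d$.

**1. Translations.** Along a subsequence, the preimages of $\mathfrak c$ and of $\mathfrak c+\langle P_0,P_i\rangle$ converge to a central subspace of $\mathfrak g$ and to an Abelian ideal $\mathfrak a$ of $\mathfrak g_0$. The former is $\mathfrak z$, by dimension. Elements of $\mathfrak a$ are ad-nilpotent on $\mathfrak g_0$, so they have no component along $J_{ij}$.

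Thus $\mathfrak a/\mathfrak z$ is an invariant subspace of $\langle K_i,P_i,H\rangle$ of dimension $d+1$. This number is not a multiple of $d$, so the subspace contains $H$, and hence $P_i$. After a change $\chi\to1$, the map $\varphi$ sends $\mathfrak z$ onto $\mathfrak c$ and $\mathfrak a=\mathfrak z+\langle H,P_i\rangle$ onto $\mathfrak c+\langle P_0,P_i\rangle$.

**2. Rotations.** Let $d\ge3$. We use the stability theorem [18, Theorem 5.12]: if $H^2(\mathfrak h,\mathfrak g_0)=0$ for a homomorphism $\mathfrak h\to\mathfrak g_0$, then every nearby bracket on $\mathfrak g_0$ admits a nearby homomorphism. By Whitehead's lemma it applies to $so(d)$. So there are elements $J'_{ij}\to J_{ij}$ that obey the $so(d)$ relations for $[\,,]'$. Their images in $\mathfrak p$ generate a compact group of Poincaré transformations, which fixes a point and a timelike direction. After an inner automorphism they span the standard rotation algebra.

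Let $d=2$. Since $\mathrm{ad}'J$ has eigenvalues near $\pm i$, the Lorentz part of $\varphi J$ is elliptic. After an automorphism, and a rescaling of $J$ by a factor tending to 1, we have $\varphi J=J_{12}+\beta P_0$ modulo $\mathfrak c$. On the even parts,
$$(\mathrm{ad}\,\varphi J)^3+\mathrm{ad}\,\varphi J=-2\beta\,\mathrm{ad}P_0,\qquad (\mathrm{ad}J)^3+\mathrm{ad}J=0.$$
Hence $\mathrm{ad}'\varphi^{-1}(\beta P_0)\to0$ on $\mathfrak g_0$. The maps $\mathrm{ad}'$ converge to $\mathrm{ad}$, which is injective on $\mathfrak g_0/\mathfrak z$. So $\varphi^{-1}(\beta P_0)\to0$ modulo $\mathfrak z$, and there is $J'\to J$ with $\varphi J'=J_{12}$ modulo $\mathfrak c$.

In both cases the $J'$ generate representations $R'$ of $Spin(d)$ on $\mathfrak g$. These converge to the representation $R$ generated by the $J_{ij}$. The intertwiner $\chi=\int R'(\gamma)R(\gamma)^{-1}d\gamma$ tends to 1 and preserves $\mathfrak z$ and $\mathfrak a$.

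For $d\ge3$, the intertwiner on $\mathfrak a/\mathfrak z$ shows that the automorphism $J_{ij}\mapsto\varphi J'_{ij}$ of $so(d)$ preserves the vector representation. It is therefore conjugation by an element of $O(d)$, which can be taken in $SO(d)$ for odd $d$. We undo it by an automorphism of $\mathfrak p$. Replacing $\varphi$ by $\varphi\chi$, we may assume for all $d$ that $\varphi$ commutes with rotations.

**3. Boosts.** It follows that $\varphi H=aP_0+y$ with $y\in\mathfrak c$, and that $\varphi K_i=bN_i$ modulo translations. For $d=2$ this requires one more rotation.

For $d=3$ there could also be a term $fL_i$, where the $L_i$ are the rotation generators with $[L_i,L_j]=\epsilon_{ijk}L_k$. Then, modulo translations,
$$[\varphi K_i,\varphi K_j]=\epsilon_{ijk}\big(2f\,\varphi K_k-(f^2+b^2)L_k\big).$$
So $f\to0$, and a change $\chi\to1$ removes the term.

Another such change replaces $P_i$ by $[K_i,H]'$, so that $\varphi P_i=abP_i$ and $ab\ne0$. Now
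$$[K_i,P_j]'=\delta_{ij}(b^2H+M'),\qquad M'=-b^2\varphi^{-1}y\in\mathfrak z.$$
Hence $b\to0$ and $M'\to M$. Reversing the signs of $(K_i,P_i)$, or of $(H,P_i,M)$, preserves (1), so we may take $a,b>0$. A dilatation gives $ab=1$.

Put $c=1/b$, and identify the odd part of $\mathfrak g$ with $V$ as a $Spin(d)$-module. We have reached the form
$$\varphi K_i=N_i/c+\text{translations},\quad \varphi P_i=P_i,\quad \varphi(cM'+H/c)=P_0,\quad \varphi Q(u)=Q(gu),\tag{13}$$
with $c\to\infty$ and $g$ invariant and invertible. In particular $H$ and $P_i$ commute with the supercharges.

**4. The grading.** We need a special case of Mostow's decomposition [19]. Put $\Omega=gg^T$. The equation $\Xi\,\Omega^{-1}\Xi=\bar\Omega$ has the unique positive solution
$$\Xi=\Omega^{1/2}(\Omega^{-1/2}\bar\Omega\,\Omega^{-1/2})^{1/2}\Omega^{1/2}.$$
The operator $\bar\Xi$ solves the same equation, so $\eta=\Xi^{1/2}$ lies in $\mathcal S^+$. Define $X\in\mathcal S$ by $\exp 2X=\eta^{-1}\Omega\eta^{-1}$. The equation then says that $\bar X=-X$. Thus $g=\eta\,(\exp X)\,O_1$ with $O_1$ orthogonal and invariant.

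The spectrum of $X$ is symmetric about zero. Along a subsequence it falls into clusters of bounded width whose mutual distances diverge. Label them $k=-\ell,\dots,\ell$ in increasing order, reserving $k=0$ for the bounded cluster, which may be empty. We may assume that their spectral projectors $\Pi'_k$ converge. The limits $\Pi_k$ form a grading.

The operator $O_2=\sum_k\Pi'_k\Pi_k$ tends to 1, commutes with the $\alpha_i$, and conjugates $\Pi_k$ into $\Pi'_k$. For $k>0$ let $\log t_k$ be an eigenvalue in cluster $k$, and put
$$A=\sum_kt_k\Pi_k,\qquad t_0=1,\qquad t_{-k}=1/t_k,\qquad t_{k+1}/t_k\to\infty.$$
Then $g=\eta O_2A\chi$ with $\chi$ and $\chi^{-1}$ bounded. So we may assume $g=\eta A$, where the new $\eta$ still commutes with the $\alpha_i$. Put $\rho=\eta^T\eta$, a positive element of $\mathcal S^+$.

Since $A^{-1}\alpha_i=\alpha_iA$, the boosts act by $\kappa'_i=\alpha_iA^2/2c$. Hence $t_\ell^2/c$ converges. If its limit is zero we set $s=0$. Otherwise $\ell\ge1$, a convergent rescaling makes $t_\ell^2=c$, and we set $s=1$. This proves (9).

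**5. The anticommutators.** After a change $\chi\to1$ on $\mathfrak z$ we have $M'=\delta e$ with a fixed $e\ne0$. If $M\ne0$ we take $e=M$ and $\delta=1$. If $M=0$, then $0\le\delta\to0$. Equations (4) and (13) give
$$\{Q,Q\}'=h'H+p'_iP_i+\delta\,cA\rho A\,e+w',\qquad h'=A\rho A/c,\quad p'_i=A\rho\alpha_iA,\tag{14}$$
with $w'\in\mathcal W'\otimes\mathfrak z$. Here
$$\mathcal W'=g^T\mathcal S^-g=A\mathcal S^-A=\{W-A^2\overline{W_>}A^2:\ W\in\mathcal W\}.$$
The correction $A^2\overline{W_>}A^2$ lies in $\mathcal T$ and tends to zero. So $\mathcal S=\mathcal T\oplus\mathcal W'$, and the projections converge to those of $\mathcal T\oplus\mathcal W$.

Let $B=\sum_kB_k$, with $B_k\in\mathcal T_k$, be the component of $cA\rho A$ in $\mathcal T$. The central part of (14) converges exactly when its $\mathcal W'$-component and all $\delta B_k$ converge.

The map $X\mapsto\kappa_i'^TX+X\kappa'_i$ annihilates $\mathcal W'$ and sends $cA\rho A$ to $p'_i$. For $i=1$ it sends $p'_1$ to $h'$. Therefore
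$$p'_i=\kappa_i'^TB+B\kappa'_i=\sum_k\frac{t_k^2}{c}\,D'_i(B_k),\qquad h'=\kappa_1'^Tp'_1+p'_1\kappa'_1,\tag{15}$$
where the linear maps $D'_i$ tend to $D_i$ on each $\mathcal T_k$. The $k$-th summand has only blocks whose larger absolute index is $k$, so different summands cannot cancel.

Moreover $D_1$ is injective on $\mathcal T_k$. Indeed, the $(k,q)$ block of $D_1(T)$ is $\frac12\alpha_1T_{-k,q}$ for $q<k$, and it is $\alpha_1T_{-k,k}$ for $q=k$, because $T_\circ\in\mathcal S^+$. So the $p'_i$ converge exactly when all $(t_k^2/c)B_k$ converge.

Along a subsequence there is a $\nu$ such that $\delta c/t_k^2$ tends to infinity for $0\le k<\nu$, to zero for $k>\nu$, and to a finite positive number for $k=\nu$. This $\nu$ obeys (a) and (b). The finite number is 1 if $M\ne0$, and can be made 1 by rescaling $e$ if $M=0$. Put
$$\omega_k=\delta\quad(k\le\nu),\qquad \omega_k=t_k^2/c\quad(k>\nu).$$
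The conditions on $B$ now say that each $\omega_kB_k$ has a limit $T_k\in\mathcal T_k$. Equations (14) and (15) then give (12).

**6. The inequality and the converse.** Since $A^{-1}BA^{-1}-c\rho\in\mathcal S^-$, we have
$$2c\,\rho[v]=B[A^{-1}v]+B[A^{-1}\alpha_1v].\tag{16}$$
Let $\Lambda=\sum_k\omega_{|k|}^{1/2}t_{|k|}^{-1}\Pi_k$, which commutes with $\alpha_1$. In $\Lambda A^{-1}BA^{-1}\Lambda$, the $(-k,q)$ block of $\omega_kB_k$ is multiplied by $(\omega_{|q|}/\omega_k)^{1/2}$. If $q>0$ it is also multiplied by $t_q^{-2}\to0$. The first factor equals 1 for $k\le\nu$, and for $k>\nu$ it tends to zero unless $|q|=k$. Hence this operator tends to $F$, and
$$2c\,\rho[\Lambda u]\to\hat F[u].\tag{17}$$
As $\rho>0$, condition (c) follows.

Conversely, take data as in the theorem, first with $\hat F$ positive definite. Put $t_k^2=c^{k/L}$. Put $\delta=1$ if $M\ne0$ and $\delta=c^{\nu/L-1}$ if $M=0$; in the latter case $\nu<L$, so $\delta\to0$. Set $B=\sum_kT_k/\omega_k$ and define $\rho\in\mathcal S^+$ by (16). By (17), $\rho$ is positive for large $c$, and we take $g=\rho^{1/2}A$.

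Choose $w'\in\mathcal W'\otimes\mathfrak z$ so that the $\mathcal W'$-component of the central part of (14) tends to $w$. Write $w'=g^T\Gamma_Ag\otimes z_A$. Since $\dim\mathfrak z\ge n_Z$, an arbitrarily small perturbation makes the $z_A$ linearly independent. We extend $z_A\mapsto Z_A$ to an isomorphism $\varphi:\mathfrak z\to\mathfrak c$.

Define the rest of $\varphi$ by (13), with $M'=\delta e$ and no translation term. Leave the rotations unchanged, except that $\varphi J=J_{12}-c^2\varphi\Theta$ for $d=2$. The limit is then given by (1), (9) and (12).

If only $\hat F\ge0$, replace each $T_k$ by $T_k+\tau\Pi_{-k}$ with $\tau>0$. This adds $\tau\Pi_{\le0}$ to $F$ and makes $\hat F$ definite. The set of limits is closed, so we may let $\tau\to0$. This proves Theorem 1. $\square$

Three restrictions follow, whatever contraction scheme is used.

1. Boosts and rotations never occur in $\{Q,Q\}$, and the coefficient of $H$ has rank at most $\frac12\dim V$.
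2. The Hamiltonian occurs in $\{Q,Q\}$ for some limit if and only if $n_Z>0$. Indeed, $\ell\ge1$ gives $0\neq\Pi_1-\Pi_{-1}\in\mathcal S^-$. Conversely, the negative, zero and positive spectral subspaces of a nonzero element of $\mathcal S^-$ form a grading with $\ell=1$. So $H$ never occurs for $N=1$ in $D=3,4,11$, or for type IIB.
3. If $M\ne0$, at most $n_Z$ central charges besides $M$ occur in $\{Q,Q\}$.

The last bound is not a consequence of the Jacobi identities. Adding a new central generator $\delta_{\alpha\beta}X_{00}$ to $\{\tilde S_\alpha,\tilde S_\beta\}$ in (11) preserves them, since $\Pi_0$ is invariant and $\Pi_0\kappa_i=0$. The result has four such charges while $n_Z=3$, so it is not a Galilean limit.

## 4. Positive limits and their number

We call $\mathfrak g$ *positive* if $\lambda(\{Q,Q\})$ is positive definite for some linear functional $\lambda$ on $\mathfrak g_0$. This holds if a unitary representation contains a state that no nonzero supercharge annihilates, with $\lambda$ the expectation value. A *specialization* of $\mathfrak u(V_\bullet,s)$ is obtained by replacing $M$, $\Theta$ and the coefficients of $w$ by elements of another central space $\mathfrak z$.

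Let $r$ be the largest number of irreducible $Spin(d)$-modules that $V_{>0}$ can contain. Each such module $E$ occupies the induced Clifford module $E\oplus\alpha_1E$. By the table of real Clifford algebras, this has two irreducible summands for $d\equiv2,3\pmod 8$. It has one summand of each chirality for $d\equiv1,5$, and it is irreducible otherwise. Thus
$$r=\lfloor N/2\rfloor\quad(d\equiv2,3),\qquad r=\min(N_+,N_-)\quad(d\equiv1,5),\qquad r=N\quad\text{otherwise}.\tag{18}$$

**Theorem 2.** *Each $\mathfrak u(V_\bullet,s)$ is a positive Galilean limit, and every positive Galilean limit with $M\ne0$ is isomorphic to a specialization of one of them. For given $V$ they form finitely many isomorphism classes. If $4\nmid d$, there are exactly $2^{r+1}-1$ classes, of which $2^r-1$ have $s=1$, and none is a specialization of another.*

For the first claim take $\lambda(M)=1$, $\lambda(w)=\Pi_{>0}$ and $\lambda(H)=\lambda(P_i)=0$.

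**Normal form.** Let $M\ne0$ and $\mu=\sum_kT_k$. Then (12) reads
$$\{Q,Q\}=2\kappa_1^T\mu\kappa_1H+(\kappa_i^T\mu+\mu\kappa_i)P_i+\mu M+w,\qquad \hat\mu\ge0.\tag{19}$$
Every $W\in\mathcal W$ satisfies $\kappa_i^TW+W\kappa_i=0$, $\kappa_1^TW\kappa_1=0$ and $\hat W=0$. So we may add $W$ to $\mu$ and compensate in $w$.

Average $\lambda$ over rotations, so that $\lambda(P_i)=0$. The coefficient of $H$ lies in $\mathcal W$, so the positive operator $G=\lambda(\{Q,Q\})$ equals $\lambda(M)\mu$ modulo $\mathcal W$. From $\hat G=\lambda(M)\hat\mu$ we get $\lambda(M)>0$. Hence we may assume $\mu>0$.

Call an invariant operator $U$ *triangular* if $U-1$ maps each $V_k$ into $V_{<k}$. Such a $U$ commutes with the $\kappa_i$. It also satisfies $U^T\mathcal WU=\mathcal W$, because it leaves the blocks $W_{kq}$ with $k+q\le0$ unchanged. The Gram–Schmidt procedure gives a triangular change of basis that makes $\mu$ block diagonal.

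Modulo $\mathcal W$ we now drop the blocks with $k>0$ and replace $\mu_{00}$ by its part in $\mathcal S^+$, which is still positive. The operator
$$\Delta=\mu_{00}+\sum_{k>0}\big(\mu_{-k,-k}+\overline{\mu_{-k,-k}}\big)$$
is positive and commutes with all $\alpha_i$ and $\Pi_k$. The change of basis $\Delta^{-1/2}$ preserves $\kappa_i$ and $\mathcal W$, and it brings $\mu$ to $\Pi_{\le0}$. This gives (10).

**Counting.** Up to an isometry commuting with the $\alpha_i$, a grading is determined by the $Spin(d)$-modules $V_1,\dots,V_\ell$. This proves finiteness. If $4\nmid d$, there is only one irreducible real spinor module of $Spin(d)$. A grading is then a list of positive multiplicities $n_1,\dots,n_\ell$ with sum at most $r$. There are $2^r$ such lists, and each nonempty one allows two values of $s$.

It remains to recover these data from the abstract superalgebra. Its even part acts on $V$ through $\langle\Sigma_{ij},\kappa_i\rangle$. The largest ideal of nilpotent operators in this algebra is $\langle\kappa_i\rangle$, which determines $s$. All complementary subalgebras are conjugate under boosts, by the Levi–Malcev theorem for $d\ge3$ and by a direct computation for $d=2$. So an isomorphism may be assumed to send invariant subspaces to invariant subspaces.

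The space $\mathcal W$ is intrinsic: it consists of the forms $\lambda(\{Q,Q\})$ with $\lambda$ vanishing on $[\mathfrak g_0,\mathfrak g_0]$. The common kernel of its positive semidefinite elements is $V_{\le0}$. Indeed, $\Pi_{>0}\in\mathcal W$, and $\Pi_{\le0}W\Pi_{\le0}$ is traceless for all $W\in\mathcal W$. Writing $f_k=n_k+\dots+n_\ell$, we have recovered $f_1$. If it is zero, then $\ell=0$ and we are done.

Otherwise let $E\subset V_{\le0}$ be irreducible, and let $\pi(E)$ be the dimension of $\{W|_E:W\in\mathcal W\}$. A triangular operator moves $E$ into a single $V_{-k}$, $k\ge0$, without changing $\pi(E)$. Let $\varepsilon$ be the dimension of the commutant of $E$.

For $k>0$, the components of $W|_E$ in $V_{>k}$ and in the orthogonal complement of $\alpha_1E$ in $V_k$ are arbitrary invariant maps. The component in $\alpha_1E$ ranges independently over a space whose dimension $\varepsilon'\le\varepsilon$ depends only on $d$. All other components vanish. Hence
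$$\pi(E)=\varepsilon(f_k-1)+\varepsilon'.$$
For $k=0$ the components in $V_{>0}$ are arbitrary, so $\pi(E)\ge\varepsilon f_1$. The values of $\pi$ that do not exceed $\varepsilon(f_1-1)+\varepsilon'$ therefore determine $f_1>\dots>f_\ell$.

Finally, suppose that a universal superalgebra is isomorphic to a specialization of another. The intrinsic space of forms of that specialization has dimension $n_Z$, so it is the whole corresponding space $\mathcal W$. The same invariants apply, and the two sets of data agree. This proves Theorem 2. $\square$

For $N=8$ in $D=3$ or $D=4$, for example, there are 31 universal superalgebras, and 15 of them contain $H$ in $\{Q,Q\}$.

## 5. Superfield wave equations with central charges

Take $\mathfrak u(V_\bullet,1)$ with numerical values $M=m>0$, $\Theta=\theta$ and $w\in\mathcal W$, and restore the factors of $i$. Let $G(H,P)$ be the right side of (10). We assume that the block $C$ of $G$ on $V_{<\ell}$ is positive definite. This is a nonempty open condition on $w$, and it is automatic for the superalgebras of [9].

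Put $Y=\Pi_{<\ell}w\Pi_\ell$. Let $E_*/2$ be the largest eigenvalue of $Y^TC^{-1}Y-w_{\ell\ell}$ on $V_\ell$, and let $\mathcal N$ be its eigenspace. As in [9], we look for a square root of the Schrödinger operator that is linear in the supercharges. Our wave equation is
$$\nabla_\xi\Psi=0\quad(\xi\in\mathcal N),\qquad \nabla_\xi=Q(\xi)-Q(C^{-1}Y\xi)-\frac{P_i}{2m}\,Q(\alpha_i\xi).\tag{20}$$

To check its covariance, put $U=1+\kappa_iP_i/m$ and $\mathcal E=H-\vec P^{\,2}/2m$. From $\kappa_i\kappa_j=0$ and $\kappa_i^Tw+w\kappa_i=0$ we find
$$G(H,P)=U^TG(\mathcal E,0)\,U.\tag{21}$$
With $u_\xi=\xi-C^{-1}Y\xi$ we have $\nabla_\xi=Q(U^{-1}u_\xi)$ and $G(\mathcal E,0)u_\xi=\frac12(\mathcal E-E_*)\xi$. Therefore:

1. $\nabla_\xi$ commutes with $H$ and $P_i$, and it rotates like $\xi$.
2. $[K_i,\nabla_\xi]=0$, since the contributions of $Q(\xi)$ and of $P_i$ cancel.
3. $\{\nabla_\xi,\nabla_\zeta\}=\frac12(\mathcal E-E_*)(\xi,\zeta)$.
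4. $\{\nabla_\xi,Q(v)\}=\frac12(\mathcal E-E_*)(\xi,v)$.

By item 3, equation (20) implies
$$\Big(H-\frac{\vec P^{\,2}}{2m}-E_*\Big)\Psi=0.\tag{22}$$
Items 1, 2 and 4 then show that its solutions carry the whole superalgebra.

In a unitary representation, (21) forces $G(\mathcal E,0)\ge0$. Taking the Schur complement of $C$, this is the BPS bound $\mathcal E\ge E_*$, which (22) saturates. The constraint removes a fraction $\dim\mathcal N/\dim V$ of the supercharges. This fraction is one half exactly when $\ell=1$, $V_0=0$ and $Y^TY/m-w_{11}$ is a multiple of the identity. The corresponding $\kappa$-symmetries for $d=3$, $N=4$ and the two-sector split were analysed in [11].

On superfields $\Psi(t,x,\vartheta)$, with anticommuting coordinates $\vartheta$ along $V$, the generators are
$$\begin{gathered}H=i\partial_t,\qquad P_i=-i\partial_i,\qquad Q(u)=(u,\partial_\vartheta)+\tfrac12\big(u,G(H,P)\vartheta\big),\\ K_i=mx_i-tP_i-\frac{\theta}{2m}\epsilon_{ij}P_j-i(\kappa_i\vartheta,\partial_\vartheta),\\ J_{ij}=x_jP_i-x_iP_j-i(\Sigma_{ij}\vartheta,\partial_\vartheta).\end{gathered}\tag{23}$$
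The $\theta$ term is present only for $d=2$. The boost law (9) follows from $[K_i,G]=i(\kappa_i^TG+G\kappa_i)$. In this realization
$$\nabla_\xi=(U^{-1}u_\xi,\partial_\vartheta)+\tfrac14(\mathcal E-E_*)(\xi,\vartheta).$$
So (20) is equivalent to (22) together with $(U^{-1}u_\xi,\partial_\vartheta)\Psi=0$. The latter equations determine $\Psi$ from its restriction to $\vartheta\in\mathcal N^\perp$, which is an arbitrary solution of (22).

For the expansion $\Psi=\phi+(\vartheta,\psi)+\dots$ we obtain
$$\Pi_{\mathcal N}\big(2m\,\psi_\ell-\alpha_iP_i\,\psi_{-\ell}-2m\,Y^TC^{-1}\psi_{<\ell}\big)=0,\tag{24}$$
where $\Pi_{\mathcal N}$ projects onto $\mathcal N$. If $\ell=1$, $V_0=0$ and $w=0$, equations (22) and (24) become
$$2m\,\psi_1=\alpha_iP_i\,\psi_{-1},\qquad i\partial_t\psi_{-1}=\alpha_iP_i\,\psi_1.$$
These are the Lévy-Leblond equations [20], obtained in [9] for $d=N=2$. In general the central charges shift the rest energy and couple the small component to the other spinors. The exotic charge enters only the boosts.

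## 6. Conclusions

Every Galilean contraction of a Poincaré superalgebra with scalar central charges has the form (12). With mass and positivity it is a specialization of (10), and the familiar split into two halves is one of finitely many gradings. In the plane the exotic charge is independent of the fermionic sector: it may be any element of the centre.

For $d$ divisible by four our list of universal superalgebras is complete but may contain repetitions. We have not sorted the specializations, or the other members of (12), into isomorphism classes. Parent algebras with tensorial charges or an indefinite form on the supercharges, and contractions that mix internal with space-time generators, lie outside our hypotheses.
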